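# Persistence of extensive packets in FPU and Toda lattices in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments show that energy given to the lowest fraction $M$ of the normal modes of a Fermi–Pasta–Ulam (FPU) or Toda chain stays in a packet of low frequency modes. Existing proofs require a small total energy $E$. We prove localization at fixed specific energy $\varepsilon=E/N$, uniformly in $N$. In the FPU $\alpha+\beta$ model with random phases and $M\lesssim\varepsilon^{1/4}$, the mean fraction of energy above the wavenumber $\varepsilon^{1/4-\delta}$ is smaller than any power of $\varepsilon$ up to times $\varepsilon^{-1+\delta}$. The same holds deterministically, also in the $\alpha$ model, for all such packets of amplitude $O(\sqrt\varepsilon)$. In Toda we obtain an exponential or stretched exponential bound for all times. For coherent Toda packets we locate the energy crossover at $\varepsilon_c\asymp M^3/(\alpha^2N)$, and we show that well above it the slope of the tail is $\sigma\asymp(\alpha^2\varepsilon NM)^{-1/4}$.

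## 1 Introduction

Fermi, Pasta, Ulam and Tsingou excited the lowest mode of a weakly nonlinear chain and saw the energy remain among a few modes instead of reaching equipartition [1]. The relevance of this observation to statistical mechanics depends on whether it survives the thermodynamic limit, $N\to\infty$ at fixed $\varepsilon$. Numerical and heuristic work says that it does. A packet of width $\varepsilon^{1/4}$ forms [2,3], lasts indefinitely in Toda, and decays in FPU over a time of order $\varepsilon^{-9/4}$ [4]. The ruling parameter is $\varepsilon$ for random initial phases and $E$ for coherent ones [5].

Christodoulidi [6] studied coherent extensive packets numerically. She found that the staircase spectrum of the $q$–tori [7] ends at $\varepsilon_c\propto1/N$. Above this value the spectrum is exponential, with a fitted slope $\sigma\sim(\varepsilon N)^{-d}$, $d\approx0.3$, and the stickiness times follow a power law. Random phases were left open.

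Rigorous results cover much lower energies. For $\varepsilon\lesssim N^{-4}$, localization was proved up to times $N^3$ in [8], and up to times $N^4$ (all times for Toda) in [9]. The closest result to ours is the recent theorem of Bambusi and Ponno [10]. It gives a power-law bound on the spectrum up to times slightly shorter than $1/E$, when the total energy is small, uniformly in $N$. As its authors stress, it does not survive the thermodynamic limit. The adiabatic invariants of [11,12] do survive it, but they concern data drawn from the Gibbs measure, which are not packets. See [13] for a survey.

In the present work we prove persistence of the packet in the thermodynamic limit, for all times in Toda and up to times $\varepsilon^{-1+\delta}$ in FPU. The latter are much longer than the formation time $\varepsilon^{-3/4}$. We also prove a $1/N$ law for the crossover, with its dependence on $M$, and we identify the asymptotic exponent of the slope as $d=1/4$.

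Like [10,12], we use traces of functions of the Lax matrix. Ours is an integral of the Lyapunov exponent, as in the sum rules of [14], and is therefore nonnegative at every energy. Kotani's theory says that an operator is reflectionless where its Lyapunov exponent vanishes [15], and Marchenko's reflectionless potentials are analytic [16]. We prove quantitative counterparts of both facts, uniformly in $N$. For the first we combine Glaeser's inequality for nonnegative functions [17] with the classical identification of the gradient with the Green function [18]. Long-period bounds for the related KdV equation appear in [19] and are not used here.

## 2 Packets of modes in FPU and Toda

We consider $H=\sum_{n=0}^{N-1}[\frac12y_n^2+V(r_n)]$, with $r_n=x_{n+1}-x_n$ and fixed ends $x_0=x_N=0$. The potentials are
$$V_{\rm FPU}=\frac{r^2}2+\frac{\alpha r^3}3+\frac{\beta r^4}4,\qquad V_{\rm Toda}=\frac{e^{2\alpha r}-1-2\alpha r}{4\alpha^2},\qquad\alpha\ne0 .$$
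The normal modes and their energies are given by
$$(x_n,y_n)=\sqrt{\tfrac2N}\sum_{q=1}^{N-1}(Q_q,P_q)\sin\frac{\pi qn}N,\qquad E_q=\tfrac12(P_q^2+\Omega_q^2Q_q^2),\qquad\Omega_q=2\sin\frac{\pi q}{2N}.$$
A *packet* is an initial condition $(\Omega_qQ_q,P_q)=\sqrt{2E_q}(\sin\varphi_q,\cos\varphi_q)$ with $E_q=0$ for $q>MN$. We put $E=\sum E_q(0)=\varepsilon N$ and study the tail energy
$$\eta_\kappa(t)=\frac1E\sum_{q\ge\kappa N}E_q(t),\qquad0<\kappa\le1 .$$

Extend $x$ and $y$ to odd sequences of period $2N$, and set $b=2\alpha y$, $\rho=2\alpha r$, $v=(b,\rho)$. The equations of motion become
$$\dot\rho_n=b_{n+1}-b_n,\qquad\dot b_n=U(\rho_n)-U(\rho_{n-1}),\qquad U(\rho)=e^\rho-1+W(\rho).\tag{1}$$
In Toda $W=0$. In FPU $U$ is a polynomial of degree at most three and $W=O(\rho^{\nu+1})$, where $\nu=2$ in general and $\nu=3$ if $\beta=2\alpha^2/3$.

For periodic sequences, $\langle\cdot\rangle$ is the mean over a period, $\|w\|_p=\langle|w|^p\rangle^{1/p}$, and $\|w\|_\infty$ is the largest modulus of a component. We write $(Sw)_n=w_{n+1}$ and $\nabla=S-1$. A sequence has *bandwidth* $\le\ell$ if it is a combination of the $e^{i\xi n}$ with $|\xi|\le\ell$. We denote by $w_{\ge\ell}$ the part of $w$ with $\ell\le|\xi|\le\pi$. Then
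$$\|v(0)\|_2^2=8\alpha^2\varepsilon,\qquad\eta_\kappa(t)=\|v(t)_{\ge\pi\kappa}\|_2^2\big/\|v(0)\|_2^2 .$$
We also use the Toda force $f=e^\rho-1$ and the pair $u=(b,f)$. Replacing $v(t)$ by $u(t)$ defines $\tilde\eta_\kappa(t)$, which has the same kinetic part as $\eta_\kappa(t)$.

The width of the packet will be governed by
$$\mu=\max\{M,\ \|v(0)\|_\infty^{1/2}\}.\tag{2}$$
The phases enter only through this number.

- For arbitrary phases, Cauchy–Schwarz gives $\|v(0)\|_\infty^2\le24\alpha^2EM$. Coherent packets attain this order.
- For a single mode, or for equal energies with $Q_q=0$ and Rudin–Shapiro signs of $P_q$ [20], one has $\|v(0)\|_\infty^2\le C\alpha^2\varepsilon$. Then $\mu$ is bounded independently of $N$.
- For independent uniform phases, Hoeffding's inequality gives $\|v(0)\|_\infty^2\le C\alpha^2\varepsilon\log N$ with probability at least $1-1/N$.

The constants $c,C>0$ change from line to line and never depend on $N$.

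## 3 Overview of the localization laws

**Theorem 1 (Toda, all times).** *There are absolute constants $\mu_0,c,C$ such that every Toda packet with $\mu\le\mu_0$ satisfies, for all $N$, $\kappa$ and $t$,*
$$\tilde\eta_\kappa(t)\le C\mu^{-10}\exp\Big(-c\min\Big\{\frac\kappa\mu,\sqrt{\frac\kappa M}\Big\}\Big).\tag{3}$$
*The same bound holds for $\eta_\kappa(t)$ with the extra factor $(1+\min\{|t|,\alpha^2E\})^2$.*

To describe coherent packets, fix a real odd function $\Psi$ with $\max\Psi=1$ and $\hat\Psi\in C_c^\infty((-\pi,\pi))$. Take
$$\rho_n(0)=0,\qquad b_n(0)=\mathcal A\sum_{j\in\mathbb Z}\Psi(M(n+2jN)).\tag{4}$$
This is a zero-phase packet with a smooth envelope. For large $N$ one has $\mathcal A^2\asymp\alpha^2EM$.

**Theorem 2 (Toda, the crossover).**

*(a) If $M$ is small enough and $\alpha^2\varepsilon N\le M^3$, then $\eta_\kappa(t)\le Ce^{-c\sqrt{\kappa/M}}$ for all phases, $\kappa$ and $t$.*

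*(b) There are $c,C$ depending only on $\Psi$ such that, if $CM^2\le\mathcal A\le c$, the packets (4) satisfy*
$$\liminf_{t\to\infty}\ \liminf_{N\to\infty}\ \min\{\eta_\kappa(t),\tilde\eta_\kappa(t)\}\ge c\,e^{-C\kappa/\sqrt{\mathcal A}},\qquad0<\kappa\le\tfrac12 .$$

The hypothesis in (b) reads $M^3\ll\alpha^2E\ll1/M$, and there $\sqrt{\mathcal A}\asymp\mu$. Thus below $\varepsilon_c\asymp M^3/(\alpha^2N)$ the packet keeps a width of order $M$. Above it, a fixed fraction of the energy moves to wavenumbers of order $\mu\gg M$.

When $M\le\alpha^2E\ll1/M$, the minimum in (3) is of order $\kappa/\mu$ for every $\kappa$. The upper and lower bounds on $\tilde\eta_\kappa$ are then both exponential, with slope
$$\sigma\asymp(\alpha^2\varepsilon NM)^{-1/4}.$$

**Theorem 3 (FPU, stickiness times).** *For all $\delta,A>0$ there is $\mu_1>0$, depending only on $\delta$, $A$ and $\beta/\alpha^2$, such that every FPU packet with $\mu\le\mu_1$ satisfies, for all $N$,*
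$$\|v(t)\|_\infty\le\mu^{2-\delta},\qquad\eta_\kappa(t)\le\mu^A\quad\text{for }\kappa\ge\mu^{1-\delta},$$
*whenever $|t|\le\mu^\delta\min\{\mu^4,\mu\alpha^2E\}^{-\nu/2}$.*

For random phases, a confining potential allows us to remove the factor $\log N$ from $\mu$.

**Theorem 4 (FPU, random phases).** *Let $\beta>2\alpha^2/9$, let the phases be independent and uniform, and let $M\le\mu_*:=(\alpha^2\varepsilon)^{1/4}$. For all $\delta,A>0$, if $\mu_*$ is below a threshold depending only on $\delta$, $A$ and $\beta/\alpha^2$, then for all $N$*
$$\mathbb E\,\eta_\kappa(t)\le\mu_*^A\qquad\text{for }\kappa\ge\mu_*^{1-\delta},\quad|t|\le\mu_*^{-2\nu+\delta}.$$

Up to an arbitrarily small loss in the exponent, these times are $\varepsilon^{-1}$ in general and $\varepsilon^{-3/2}$ when $\beta=2\alpha^2/3$.

## 4 An integral of motion for the tail

In Sections 4 and 5, $v$ is any real periodic sequence and all constants are absolute. Let $a_n=e^{\rho_n/2}$, and define on $\ell^2(\mathbb Z)$
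$$(J\psi)_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1}.$$
Equations (1) take Flaschka's form [21]
$$\dot J=\tfrac12[J_+-J_-,J]+F,\qquad F_n=W(\rho_n)-W(\rho_{n-1}),\tag{5}$$
where $J_\pm$ are the strictly upper and lower parts of $J$, and $F$ acts diagonally.

For periodic operators put $\operatorname{Tr}A=\langle A_{nn}\rangle$. The Lyapunov exponent $\gamma(x)\ge0$ is the maximal exponential growth rate of solutions of $J\psi=x\psi$. It is given by the Thouless formula [22],
$$\gamma(x)=\operatorname{Tr}\log|x-J|-\tfrac12\langle\rho\rangle .$$
The Toda flow conserves both $\gamma$ and $\|J\|$.

Fix an even $\chi\in C_c^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. For a scale $0<k\le k_0$, with $k_0$ small, put $R^2=4+k^2$ and
$$\phi(x)=\frac1\pi\Big[1-\chi\Big(\frac{x^2-4}{k^2}\Big)\Big]\sqrt{(R^2-x^2)_+},\qquad\Gamma_k(v)=\int\phi\gamma\,dx .$$
The weight $\phi$ is smooth and supported where $4-x^2\ge2k^2$. We will see that $\Gamma_k$ plays the role of the specific energy above the wavenumber $k$.

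We also need $\Gamma^\pm=\int h_\pm\phi\gamma\,dx$, where $h_\pm(z)=k^2/(z_0\mp z)$, $z_0=2+B_0^2k^2$, and $B_0\ge2$ is fixed in Lemma 1. Note that $0\le\Gamma^\pm\le\Gamma_k$.

Let $g,g^\pm$ be the gradients of $\Gamma_k,\Gamma^\pm$ with respect to $v$, for the scalar product $\langle\cdot\rangle$. For $h=1$ or $h_\pm$, put $\Theta_h=(h\phi)*\log|\cdot|$. The corresponding gradient has components
$$\Theta_h'(J)_{nn},\qquad a_n\Theta_h'(J)_{n,n+1}-\tfrac12\textstyle\int h\phi .$$
These gradients vanish at $v=0$, where the three functionals attain their minimum, zero.

**The gradients in terms of the Green function.** Take an almost analytic extension $\tilde\chi$ of $\chi$ supported in $|w|<3$, so that $\bar\partial\tilde\chi=O(|\operatorname{Im}w|^j)$ for every $j$ [23]. Let $\mathsf s(z)=\sqrt{z^2-R^2}\sim z$, cut along $[-R,R]$, and let $d(z)$ be the distance from $z$ to the cut. The measure
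$$\mathfrak m(dz)=-\frac1\pi\,\mathsf s(z)\,\bar\partial\Big[\tilde\chi\Big(\frac{z^2-4}{k^2}\Big)\Big]d^2z$$
is supported in the two discs $|z\mp2|\le k^2$. By scaling,
$$\int d(z)^{-j}\,|\mathfrak m|(dz)\le C_jk^{3-2j},\qquad j\ge0.\tag{6}$$

For $|\lambda|\le R$, apply Stokes' formula to $[1-\tilde\chi((z^2-4)/k^2)]\,h(z)\mathsf s(z)/(z-\lambda)$ outside the cut. The cut contributes $\mathrm{p.v.}\int h\phi\,dx/(\lambda-x)=\Theta_h'(\lambda)$. Computing the residues at infinity and at $\pm z_0$ gives
$$\Theta_h'(\lambda)+\int\frac{h(z)\,\mathfrak m(dz)}{z-\lambda}=\begin{cases}\lambda,&h=1,\\[1mm] \pm k^2\Big(\dfrac{\mathsf s(z_0)}{z_0\mp\lambda}-1\Big),&h=h_\pm.\end{cases}\tag{7}$$

Write $G=(z-J)^{-1}$ and
$$X_n(z)=(X_n^b,X_n^\rho)=\big(G_{nn},\ \tfrac12+a_nG_{n,n+1}\big),\qquad Z=X-X^0,$$
where $X^0$ is the value at $v=0$ and does not depend on $n$. Inserting $J$ in (7) and subtracting the same identity at $v=0$, we obtain
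$$g=u-\int Z\,d\mathfrak m,\qquad g^\pm=k^2\mathsf s(z_0)Z(\pm z_0)-\int h_\pm Z\,d\mathfrak m.\tag{8}$$
Put $\mathsf g_n=|g_n|+|g_n^+|+|g_n^-|$. We will also use the following consequence of the triangle inequality:
$$\frac1{|z-\lambda|}\le\frac{3t}{d(z)\,(2+t\mp\lambda)}\qquad\text{if }|z\mp2|\le k^2\le t,\quad|\lambda|\le R.\tag{9}$$

**Lemma 1.** *The constant $B_0$ can be fixed so that, for $\|J\|\le R$ and $z\in\operatorname{supp}\mathfrak m$,*
$$(|z-J|^{-1})_{nn}\le C\,\frac{k^2+\mathsf g_n}{k\,d(z)} .$$

*Proof.* Let $\omega_n=\max_\pm((z_0\mp J)^{-1})_{nn}$. By (9), the left side is at most $3B_0^2k^2\omega_n/d(z)$. Also $\mathsf s(z_0)\ge B_0k$, and $|h_\pm|\le2B_0^{-2}$ on $\operatorname{supp}\mathfrak m$. The diagonal entries of (7), together with (6), give
$$B_0k^3\omega_n\le k^2+\mathsf g_n+Ck^3\omega_n,$$
with $C$ independent of $B_0$. Choose $B_0\ge C+1$. ∎

For $k\le K\le3$, put $\Lambda=K/k$ and
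$$\mathcal J(k,K)=\{v:\ \|J\|^2\le4+k^2/2,\ \ \|u\|_\infty\le K^2\}.$$
This set is convex. Indeed, $\|J\|$ is the supremum of the convex functions $\sum_n(\pm b_n\psi_n^2+2e^{\rho_n/2}\psi_n\psi_{n+1})$ over both signs and all unit vectors $\psi\ge0$.

**Lemma 2.** *For $v,v'\in\mathcal J(k,K)$ and $z\in\operatorname{supp}\mathfrak m$,*
$$\|X(z)\|_\infty\le CK/d(z),\qquad\|Z(z)\|_2\le CK\|u\|_2/d(z)^2,\tag{10}$$
$$\|\mathsf g\|_2\le C\Lambda\,\Gamma_k(v)^{1/2},\tag{11}$$
$$\Gamma_k(v)\le2\Gamma_k(v')+C\Lambda^2\|v-v'\|_2^2.\tag{12}$$

*Proof.* We first work in the larger set where $\|J\|\le R$ and $\|u\|_\infty\le2K^2$. There $a_n\le3$ and $\|J-J^0\|\le6K^2$, where $J^0=S+S^{-1}$. Hence
$$2+7K^2\mp J\ \ge\ 2+K^2\mp J^0 .$$
The inverse of the left side therefore has norm at most $K^{-2}$ and diagonal entries at most $1/(2K)$. By (9),
$$(|z-J|^{-1})_{nn}\le CK/d,\qquad\sum_m|G_{nm}|^2=(|z-J|^{-2})_{nn}\le CK/d^2 .$$
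The same bounds hold at $z=\pm z_0$. Cauchy–Schwarz now gives the first bound in (10).

For two states put $\Delta=\|(a-a',b-b')\|_2$. In the identity $G-G'=G(J-J')G'$, the kernels $|G_{nm}||G'_{m+i,n+j}|$ with $|i|,|j|\le1$ have row and column sums at most $CK/d^2$. Schur's test gives $\|X-X'\|_2\le CKd^{-2}\Delta$. Since $|a-1|\le|f|$, this proves the second bound in (10).

By (6) and (8), and since $\Delta\le C\|v-v'\|_2$,
$$\|g\|_\infty\le CK^2,\qquad\|g(v)-g(v')\|_2\le C\Lambda\|v-v'\|_2.\tag{13}$$
The same holds for $g^\pm$.

Now let $v\in\mathcal J(k,K)$ and $\tau_0=c\Lambda^{-2}$, with $c$ small. The segment $v-\tau g(v)$, $0\le\tau\le\tau_0$, stays in the larger set. Along it the gradient changes by at most $\frac12\|g(v)\|_2$. Positivity of the Lyapunov exponent gives
$$0\le\Gamma_k(v-\tau_0g)\le\Gamma_k(v)-\tfrac12\tau_0\|g\|_2^2 .$$
The same argument applies to $\Gamma^\pm\le\Gamma_k$, and (11) follows.

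Finally, convexity of $\mathcal J(k,K)$ and (13) give
$$\Gamma_k(v)\le\Gamma_k(v')+\|g(v')\|_2\|v-v'\|_2+C\Lambda\|v-v'\|_2^2 .$$
Together with (11) this proves (12). ∎

## 5 From the energy spectrum to the Lyapunov exponent and back

We use two elementary tools.

*Multipliers.* Let $0<\ell\le1$ and $j\ge1$. Suppose a smooth periodic symbol satisfies $|\partial_\xi^i\mathsf p|\le(\ell+|\xi|)^{-j-i}$ on $[-\pi,\pi]$ for $i\le2$. A dyadic decomposition and two integrations by parts show that its kernel has $\ell^1$ norm at most $C\ell^{-j}$. This bounds the multiplier in every norm $\|\cdot\|_p$, for every period. In particular, the filter $\Pi_\ell$ with symbol $\chi(\xi/\ell)$ has norm at most $C$, and $\nabla\Pi_\ell$ has norm at most $C\ell$.

*Graded families.* A family of sequences $w(\tau)=\sum_{j\ge1}\tau^jw^{(j)}$, holomorphic and bounded in $|\tau|<2$, is called *$\ell$-graded* if each $w^{(j)}$ has bandwidth $\le j\ell$. This property is preserved by sums, products, multipliers and uniform limits. Cauchy's estimate gives
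$$\|w^{(j)}\|_p\le2^{-j}\sup_\tau\|w(\tau)\|_p.\tag{14}$$

**Lemma 3.** *There is $c_0>0$ such that, if $v$ has bandwidth $\le\ell\le k/3$ and $\|v\|_\infty\le c_0k^2$, then $\Gamma_k(v)\le Ce^{-ck/\ell}\|v\|_2^2$.*

*Proof.* Let $x=2\cos\theta\in\operatorname{supp}\phi$, $\zeta=e^{i\theta}$ and $s=\sin\theta\ge k/\sqrt2$. We look for an approximate solution $m=\zeta+w$ of the Riccati equation. Its residual is
$$e_n=m_{n-1}(m_n+b_n-x)+a_{n-1}^2=\big(\mathcal Lw+\mathcal F(1,w)\big)_n,$$
where
$$\mathcal L=\zeta-\zeta^{-1}S^{-1},\qquad\mathcal F(\tau,w)=\zeta\tau b+S^{-1}(e^{\tau\rho}-1)+(S^{-1}w)(w+\tau b).$$

The symbol of $\mathcal L$ has modulus at least $s$ for $|\xi|\le s$. With $\Pi=\Pi_{s/3}$, the multiplier $\mathcal L^{-1}\Pi$ thus has norm at most $C/s$. For $c_0$ small and $|\tau|<2$, the map $w\mapsto-\mathcal L^{-1}\Pi\mathcal F(\tau,w)$ is a contraction of the ball $\|w\|_\infty\le\sqrt{c_0}\,s$. Its fixed point is $\ell$-graded and satisfies $\|w\|_2\le C\|v\|_2/s$.

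The residual $e(\tau)=(1-\Pi)\mathcal F(\tau,w(\tau))$ is also $\ell$-graded. The factor $1-\Pi$ removes the terms linear in $v$, so $\|e(\tau)\|_1\le Cs^{-2}\|v\|_2^2$. It also removes all Taylor coefficients with $j\ell\le2s/3$. By (14), at $\tau=1$,
$$\|e\|_1\le Cs^{-2}2^{-2s/(3\ell)}\|v\|_2^2 .$$
Moreover $\|e\|_\infty\le Cc_0s^2$, $|m_n|\ge\frac12$ and $\operatorname{Im}m_n\ge s/2$.

For a real solution of $J\psi=x\psi$, put $D_n=a_n\psi_{n+1}-m_n\psi_n$ and $\tilde e_n=e_n/m_{n-1}$. Direct substitution gives
$$D_n=\frac{a_{n-1}}{m_{n-1}}D_{n-1}-\tilde e_n\psi_n,\qquad\frac{a_{n-1}^2}{|m_{n-1}|^2}\operatorname{Im}m_{n-1}=\operatorname{Im}(m_n-\tilde e_n).$$
Also $|\psi_n|\le|D_n|/\operatorname{Im}m_n$. Hence $|D_n|^2/\operatorname{Im}m_n$ grows at step $n$ by a factor at most $\exp(C|e_n|/s)$.

This quantity is a positive definite quadratic form in $(\psi_n,\psi_{n+1})$ with periodic coefficients. Therefore $\gamma(x)\le C\|e\|_1/s$. Since $\phi\,|dx|\le Cs^2\,d\theta$, integration over $s\ge k/\sqrt2$ proves the lemma. ∎

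The converse is the main step. Since $\Gamma_k$ is only a spatial average, it must allow for rare sites where the energy concentrates.

**Lemma 4.** *Let $v\in\mathcal J(k,K)$ and $\xi_0>0$, and put*
$$\mathcal D=\Lambda^5\,\Gamma_k(v)^{1/2}+\Lambda e^{-c\xi_0/k}\|u\|_2 .$$
*There are real sequences $\bar u,\bar v$, with the same period as $v$ and bandwidth $<\xi_0$, such that*
$$\|u-\bar u\|_2\le C\mathcal D,\qquad\|v-\bar v\|_2\le C(1+\|\rho\|_\infty)\mathcal D,$$
$$\|\bar v\|_\infty\le Ck^2,\qquad\|\bar v\|_2\le C\Lambda\|u\|_2 .$$

*Proof.* *Step 1: an equation for $X$.* The entries $(n,n)$ and $(n,n\pm1)$ of $(z-J)G=1$ give
$$(z-b_n)X_n^b=X_n^\rho+X_{n-1}^\rho,\qquad(z-b_n)(X_n^\rho-X_{n-1}^\rho)=a_n^2X_{n+1}^b-a_{n-1}^2X_{n-1}^b .$$
Equivalently,
$$zX^b-(1+S^{-1})X^\rho=bX^b,$$
$$(1-S^{-1})\big[zX^\rho-(1+S)X^b-fX^b\big]=b\,S^{-1}\nabla X^\rho+f\,\nabla X^b .$$

At nonzero wavenumbers we divide the second equation by $1-S^{-1}$. The constant coefficient part of the system then has determinant $z^2-4+4\sin^2(\xi/2)$. For $z\in\operatorname{supp}\mathfrak m$, $2k\le\ell\le1$ and $|\xi|\ge2\ell$, its modulus is at least $c\xi^2$. Inverting this part gives
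$$(1-\Pi_\ell)X=\mathcal K(u,X),\tag{15}$$
where $\mathcal K$ is bilinear. It applies multipliers of order $-2$ to products of $u$ with $X$, and multipliers of order $-3$ to products of $u$ with $\nabla X$.

With $\|Y\|_{p,\ell}=\|Y\|_p+\ell^{-1}\|\nabla Y\|_p$ and $p=2,\infty$, it follows that
$$\|\mathcal K(w,Y)\|_{p,\ell}\le C\ell^{-2}\min\big\{\|w\|_\infty\|Y\|_{p,\ell},\ \|w\|_p\|Y\|_{\infty,\ell}\big\}.\tag{16}$$
Taking $\ell$ to be a large multiple of $K$ and absorbing the right side of (15), we get
$$\|\nabla X\|_\infty\le CK\|X\|_\infty.\tag{17}$$
If that multiple of $K$ exceeds $1$, (17) is trivial.

*Step 2: exceptional sites.* From now on $\ell=Bk$, where $B$ is a large constant and $k_0\le1/B$. The constants in Steps 2–4 do not depend on $B$. For functions of $z$ define
$$|Y|_p=k^{-2}\int\|Y(z)\|_{p,\ell}\,|\mathfrak m|(dz),\qquad\mathcal UY=\int Y\,d\mathfrak m .$$
Then $\|\mathcal UY\|_p\le k^2|Y|_p$, and (8) reads $u=g+\mathcal UZ$. By (6), (10) and (17), $|X^0|_\infty\le C$ and $|Z|_\infty\le C\Lambda^2$.

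Let $\mathcal B=\{n:\mathsf g_n+\mathsf g_{n+1}>k^2\}$. By (11),
$$\|1_{\mathcal B}\|_2\le Ck^{-2}\Lambda\,\Gamma_k^{1/2}.\tag{18}$$
Outside $\mathcal B$, Lemma 1 and Cauchy–Schwarz give $|X_n(z)|\le Ck/d(z)$, and then (8) gives $|u_n|\le Ck^2$. Consequently $Y^*=\Pi_\ell(1_{\mathcal B^c}Z)$ satisfies
$$|Y^*|_\infty\le C_1,\qquad|Y^*|_2\le C\Lambda k^{-2}\|u\|_2,\qquad|\Pi_\ell Z-Y^*|_2\le C\Lambda\|1_{\mathcal B}\|_2 .$$

*Step 3: a graded comparison family.* For $|\tau|<2$, consider
$$Y=\tau Y^*+\mathcal K(\mathcal UY,\ X^0+Y).$$
By (16), the last term is $CB^{-2}$-Lipschitz on the ball $|Y|_\infty\le3C_1$, in both norms. For $B$ large there is thus a unique solution in this ball, and $|Y|_2\le4|Y^*|_2$. The family $\hat u(\tau)=\mathcal UY(\tau)$ is $3\ell$-graded, with
$$\|\hat u(\tau)\|_\infty\le Ck^2,\qquad\|\hat u(\tau)\|_2\le C\Lambda\|u\|_2 .$$

*Step 4: comparison at $\tau=1$.* Subtracting the equation for $Y$ from (15) gives
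$$Z-Y=(\Pi_\ell Z-Y^*)+\mathcal K\big(g+\mathcal U(Z-Y),\,X^0+Y\big)+\mathcal K(1_{\mathcal B^c}u,\,Z-Y)+\mathcal K(1_{\mathcal B}u,\,Z-Y).$$
In the last term we use $\|1_{\mathcal B}u\|_2\le CK^2\|1_{\mathcal B}\|_2$ and $|Z-Y|_\infty\le C\Lambda^2$. Then (16) yields
$$|Z-Y|_2\le CB^{-2}|Z-Y|_2+Ck^{-2}\|g\|_2+C\Lambda^4\|1_{\mathcal B}\|_2 .$$
Fix $B$ so that the first term can be absorbed. By (11) and (18),
$$\|u-\hat u(1)\|_2\le C\Lambda^5\,\Gamma_k^{1/2}.$$

*Step 5: truncation.* Replacing $\hat u(\tau)$ by $\frac12(\hat u(\tau)+\overline{\hat u(\bar\tau)})$ preserves these bounds and makes the Taylor coefficients real. Write $\hat u=(\hat b,\hat f)$ and put $\hat v=(\hat b,\log(1+\hat f))$. For $k_0$ small, $|\hat f|\le\frac12$, so $\hat v$ is $3\ell$-graded and obeys the bounds of Step 3.

At $\tau=1$, considering the cases $f\ge-\frac34$ and $f<-\frac34$ separately,
$$|\rho-\log(1+\hat f)|\le C(1+|\rho|)\,|f-\hat f| .$$
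Define $\bar u$ and $\bar v$ as the sums of the Taylor coefficients of $\hat u$ and $\hat v$ with $3j\ell<\xi_0$. All four claims follow from (14). ∎

## 6 Toda in the thermodynamic limit

*Proof of Theorem 1.* For all times $\|J\|\le2+C\mu^2\le3$. Hence $a_n,|b_n|\le3$, and $v(t)\in\mathcal J(k,3)$ for every $k\ge C_2\mu$, with $C_2$ large.

For $\rho$ bounded above, $(e^\rho-1)^2\le C(e^\rho-1-\rho)$. Conservation of energy thus gives $\|u(t)\|_2\le C\|v(0)\|_2$. Conservation of $\Gamma_k$ and Lemma 3 give
$$\Gamma_k(v(t))\le Ce^{-ck/M}\|v(0)\|_2^2 .$$
Lemma 4 with $\xi_0=\pi\kappa$ now yields
$$\tilde\eta_\kappa(t)+\frac{\eta_\kappa(t)}{(1+\|\rho(t)\|_\infty)^2}\le C\Lambda^{10}\big(e^{-ck/M}+e^{-c\kappa/k}\big).\tag{19}$$

Choose $k=\max\{C_2\mu,\sqrt{\kappa M}\}$, which is below $k_0$ for $\mu_0$ small. Since $\Lambda\le3/\mu$, this proves (3).

Finally, $|\dot\rho_n|\le6$, and conservation of energy gives $e^{\rho_n}-1-\rho_n\le C\alpha^2E$. Therefore $\|\rho(t)\|_\infty\le C(1+\min\{|t|,\alpha^2E\})$, which gives the bound on $\eta_\kappa$. ∎

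## 7 At low and at high energies: the crossover

*Proof of Theorem 2(a).* Here $\|v(0)\|_\infty\le CM^2$. Let $K=C_3M$, with $C_3$ large, and $\kappa_0=K^2/M$. Suppose that $\|u(t)\|_\infty\le K^2$, as is true initially.

For $\kappa\ge\kappa_0$ take $k=\sqrt{\kappa M}\ge K$. Then $v(t)\in\mathcal J(k,k)$, so (19) holds with $\Lambda=1$:
$$\tilde\eta_\kappa(t)+\eta_\kappa(t)\le Ce^{-c\sqrt{\kappa/M}}.\tag{20}$$
Apply Cauchy–Schwarz to the modes below $\kappa_0$ and to each dyadic block above it. This gives
$$\|u(t)\|_\infty\le C\sqrt{\alpha^2E\kappa_0}\,\Big(1+\sum_{j\ge0}2^{j/2}e^{-c2^{j/2}}\Big)\le CMK,$$
with $C$ independent of $C_3$. For $C_3$ large the right side is at most $K^2/2$. By continuity, (20) holds for all times. For $\kappa<\kappa_0$ the claim follows from $\eta_\kappa\le C$. ∎

For part (b) we use the soliton asymptotics of Krüger and Teschl [24, Theorem 2.1]. In our normalization they imply the following. Consider rapidly decaying data on the infinite lattice. Each eigenvalue $2\cosh\theta$ of $J$ produces a soliton, and distinct eigenvalues give distinct velocities. At bounded distance from the centre $n_*(t)$ of that soliton, as $t\to\infty$,
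$$b_n(t)=\pm\sinh\theta\,\big[\tanh\big(\theta(n-n_*)\big)-\tanh\big(\theta(n-1-n_*)\big)\big]+o(1).\tag{21}$$

*Proof of Theorem 2(b).* Write $\mu=\sqrt{\mathcal A}$, which agrees with (2) up to a constant factor. As $N\to\infty$, the data (4) converge pointwise to $a_n=1$, $b_n=\mathcal A\Psi(Mn)$. The solutions are uniformly bounded in the variables $(a,b)$. By Gronwall's lemma in the norm $\sup_n2^{-|n|}|\cdot|$, they converge pointwise at each time to the solution on the infinite lattice.

The limiting datum satisfies $b_n\ge\mu^2/2$ on at least $c/M$ consecutive sites. In this interval we place at least $c\mu/M$ half sine waves of length $C/\mu$, with disjoint and nonadjacent supports. Each has Rayleigh quotient at least $2+\mu^2/4$. Since $J\le2+\mu^2$, the min–max principle gives at least $c\mu/M$ eigenvalues with $\theta\asymp\mu$. They are simple, as are all eigenvalues of a Jacobi operator.

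Viewed as a function on the real line, the profile (21) has a Fourier transform of modulus
$$\frac{2\pi\sinh\theta\,|\sin(\xi/2)|}{\theta\,\sinh(\pi|\xi|/2\theta)} .$$
For $\mu\le\xi\le2$ and $\mu$ small, this term dominates all the others in the Poisson summation formula, whatever the value of $n_*$. The transform of the lattice profile thus has modulus at least $c\mu e^{-C\xi/\mu}$ in this range.

Take a smooth multiplier $0\le\mathsf p\le1$ which vanishes for $|\xi|\le\pi\kappa$ and equals $1$ for $|\xi|\ge\pi\kappa+\mu$. For each of the soliton profiles, $\sum_n|(\mathsf pb)_n|^2\ge c\mu^3e^{-C\kappa/\mu}$.

The kernel of $\mathsf p$ is summable and the solitons separate. By Fatou's lemma, first as $N\to\infty$ and then as $t\to\infty$, their contributions add up to at least $c(\mu^4/M)e^{-C\kappa/\mu}$. Since $\mu^4/M\asymp\alpha^2E$, this is the claimed bound. Only $b$ was used, so it applies to both $\eta_\kappa$ and $\tilde\eta_\kappa$. ∎

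## 8 Stickiness times in FPU

In FPU the quantity $\Gamma_k$ drifts. We bound its drift by $\Gamma_{k'}$ at a slightly smaller scale $k'$ and then iterate.

In Lemmas 5 and 6, $\mu$ is a free small parameter, $0<\delta<1/100$ and $K=\mu^{1-\delta}$. Constants may depend on $\beta/\alpha^2$ and on the fixed parameters in the statements, but not on the period. We write $O(\mu^\infty)$ for a quantity bounded by any prescribed power of $\mu$ once the auxiliary integers are large enough. By reversibility we consider $t\ge0$ only.

**Lemma 5.** *Given $A>0$, there is an integer $j$ such that the following holds for each $C_*$ and all small enough $\mu$. Let $v$ be a periodic FPU solution with*
$$\|v(0)\|_\infty\le C_*\mu^2,\qquad\|v(0)\|_2\le\mathsf e,\qquad\|\nabla^jv(0)\|_2\le C_*\mu^j\mathsf e .$$
*Suppose that $\|v(t)\|_\infty\le\mathcal S\le K^2$ on $[0,T]$, and that $T\mathcal S^\nu\le\mu^{15\delta}$. Then for each $t\in[0,T]$ there is $\bar v$ of bandwidth $<K$ with*
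$$\|\bar v\|_\infty\le K^2/4,\qquad\|v(t)-\bar v\|_2\le\mu^A\mathsf e .$$

*Proof.* Conservation of energy gives $\|v(t)\|_2\le C\mathsf e$. By (5),
$$\|J(t)\|\le2+C\mu^2+CT\mathcal S^{\nu+1}\le2+C\mu^2 .$$
Fix a large integer $p$ and put $k_l=\mu^{1-l\delta/(2p)}$ for $1\le l\le p$. Then $v(t)\in\mathcal J(k_l,2K)$, with $\Lambda\le2\mu^{-\delta}$.

*Initial values.* Compare $v(0)$ with $\Pi_\ell v(0)$, where $\ell=\sqrt{\mu k_l}$. Their distance is at most $C(\mu/\ell)^j\mathsf e$. Lemma 3 and (12) give $\Gamma_{k_l}(v(0))=O(\mu^\infty)\mathsf e^2$.

*The drift.* Let $k=k_l$, $k'=k_{l-1}$ and $\ell=\sqrt{kk'}$, with $l\ge2$. The Toda vector field conserves $\Gamma_k$, so $\dot\Gamma_k=\langle g^bF\rangle$, where $g^b$ is the first component of $g$. Lemma 4 at scale $k'$ provides $\bar v$ of bandwidth $<\ell$ with $\|\bar v\|_\infty\le Ck'^2$, $\|\bar v\|_2\le C\mu^{-\delta}\mathsf e$ and
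$$\mathsf w:=\|v-\bar v\|_2\le C\mu^{-5\delta}\,\Gamma_{k'}^{1/2}+O(\mu^\infty)\mathsf e.\tag{22}$$

Let $W_D$ be the Taylor polynomial of $W$ of a large degree $D$, and put
$$\bar F=(1-S^{-1})\,W_D(\Pi_\ell\rho).$$
This sequence has bandwidth $\le3D\ell$. Since $\|\rho-\Pi_\ell\rho\|_2\le\mathsf w$,
$$\|\bar F\|_\infty\le C\mathcal S^{\nu+1},\qquad\|\bar F\|_2\le C\mathcal S^\nu\mathsf e,\qquad\|F-\bar F\|_2\le C\mathcal S^\nu\big(\mathsf w+O(\mu^\infty)\mathsf e\big).\tag{23}$$

Consider $\psi(s)=\Gamma_k(v+(s\bar F,0))$ for $|s|\le s_0=\mu^{2\delta}\mathcal S^{-\nu}$. In this range $\|s\bar F\|_\infty\le C\mu^2$. Hence both $v+(s\bar F,0)$ and $\bar v+(s\bar F,0)$ lie in $\mathcal J(k,2K)$, and Lemma 3 applies to the second. By (12),
$$0\le\psi(s)\le C\mu^{-2\delta}\mathsf w^2+O(\mu^\infty)\mathsf e^2.\tag{24}$$

For $i\ge3$, differentiating (8) gives $\psi^{(i)}(s)=-(i-1)!\int\operatorname{Tr}\big[(G_s\bar F)^i\big]\,d\mathfrak m$, where $G_s=(z-J-s\bar F)^{-1}$. The trace has modulus at most $d(z)^{-i}\|\bar F\|_2^2\|\bar F\|_\infty^{i-2}$. By (6), for $i$ large,
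$$s_0^i|\psi^{(i)}(s)|\le C_ik^{-1}(\mu/k)^{2i-4}\mathsf e^2=O(\mu^\infty)\mathsf e^2 .$$
Taylor's formula and the equivalence of norms on polynomials of degree $<i$ imply
$$s_0|\psi'(0)|\le C_i\big(\sup|\psi|+s_0^i\sup|\psi^{(i)}|\big).$$

Now $\dot\Gamma_k=\psi'(0)+\langle g^b(F-\bar F)\rangle$. We bound the second term by (11), (23), and (24) at $s=0$. Inserting (22), we obtain
$$|\dot\Gamma_k|\le C\mathcal S^\nu\mu^{-14\delta}\big(\Gamma_{k'}+O(\mu^\infty)\mathsf e^2\big).$$

*Iteration.* Integrating in time gives
$$\sup_{[0,T]}\Gamma_{k_l}\le C\mu^\delta\sup_{[0,T]}\Gamma_{k_{l-1}}+O(\mu^\infty)\mathsf e^2 .$$
By (12) with $v'=0$, $\Gamma_{k_1}\le C\mu^{-2\delta}\mathsf e^2$. Therefore $\Gamma_{k_p}\le C\mu^{(p-3)\delta}\mathsf e^2$. For $p$ large, Lemma 4 at the scale $k_p=\mu^{1-\delta/2}$, with $\xi_0=K$, gives the conclusion. ∎

It remains to prove the amplitude bound assumed in Lemma 5. An averaged estimate controls the amplitude only on chains whose length is polynomial in $1/\mu$. Finite speed of propagation reduces the problem to such chains.

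**Lemma 6.** *Let $T=\mu^{15\delta}K^{-2\nu}$. Given $A\ge3$ and $B>0$, there is an integer $j$ such that the following holds for each $C_*$ and all small enough $\mu$. Let $\mathcal R\ge1$, and let $L$ be an integer with $\mathcal RT/\mu\le L\le\mu^{-B}$. Suppose that an FPU solution satisfies*

*(i) $|\nabla^iv_n(0)|\le C_*\mu^{2+i}$ for $0\le i\le j$ and $|n-n_0|\le4L$;*

*(ii) $|\rho_n|\le\mathcal R$ for $|n-n_0|\le2L$, at all times up to some $t\le T$.*

*Then, on $|n-n_0|\le3L/2$, the sequence $v(t)$ is within $2\mu^A$ of a sequence of bandwidth $<K$ bounded by $K^2/4$.*

*Proof.* Multiply the data by $\chi((n-n_0)/L)$, extend them with period $6L$, and let $v'$ be the resulting solution. By Leibniz's rule, its data satisfy the hypotheses of Lemma 5 with $\mathsf e=C\mu^2$.

Apply that lemma with $\mathcal S=K^2$ and exponent $A+B$. For this period, $\|\cdot\|_\infty\le\sqrt{6L}\,\|\cdot\|_2$. So, as long as $\|v'\|_\infty\le K^2$, we have $\|v'-\bar v\|_\infty\le\mu^A$, and hence $\|v'\|_\infty\le K^2/2$. By continuity these bounds hold on all of $[0,T]$.

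Both solutions obey $\ddot\rho_n=U(\rho_{n+1})-2U(\rho_n)+U(\rho_{n-1})$, with the same data for $|n-n_0|<2L$. Thus $\Delta_i=\max_{|n-n_0|\le i}|\rho_n-\rho_n'|$ satisfies
$$\Delta_i(t)\le C\mathcal R^2\int_0^t(t-s)\,\Delta_{i+1}(s)\,ds,\qquad i<2L .$$
After $h=\lfloor L/3\rfloor$ iterations,
$$\Delta_{2L-h}\le2\mathcal R\,\frac{(C\mathcal RT)^{2h}}{(2h)!}\le2\mathcal R\,(C\mu)^{2h}.$$
Integrating the equation for $b$ costs a further factor $C\mathcal R^2T$. Hence $|v_n-v_n'|\le\mu^A$ on $|n-n_0|\le3L/2$. ∎

*Proof of Theorem 3.* We may assume $A\ge3$. The datum has bandwidth $\le\pi\mu$ and amplitude at most $\mu^2$, so (i) holds at every $n_0$. Take $\mathcal R=1$ and $L=\lceil T/\mu\rceil$. As long as $\|v\|_\infty\le1$, Lemma 6 gives $\|v\|_\infty\le K^2/2$. This bound therefore holds up to $T=\mu^{15\delta}K^{-2\nu}$.

Lemma 5 now applies to the original chain, with $\mathsf e=\|v(0)\|_2$. It gives $\eta_\kappa\le\mu^{2A}$ for $\kappa\ge K$.

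For the second time scale let $\mathcal S^2=C_4K\alpha^2E$, with $C_4$ large. There is something to prove only if $\mathcal S\le K^2$. Initially $\|v\|_\infty\le\mathcal S/2$. As long as $\|v\|_\infty\le\mathcal S$ and $t\le\mu^{15\delta}\mathcal S^{-\nu}$, Lemma 5 and Cauchy–Schwarz give
$$\|v\|_\infty\le C\sqrt{KN}\,\mathsf e+\sqrt{2N}\,\mu^A\mathsf e\le\mathcal S/2 .$$
So the conclusion of Lemma 5 holds up to that time as well.

The longer of the two times is at least $\mu^{22\delta}\min\{\mu^4,\mu\alpha^2E\}^{-\nu/2}$. Replacing $\delta$ by $\delta/22$ proves the theorem. ∎

*Proof of Theorem 4.* Put $\mu=\mu_*^{1-\delta}$, and take $K$ and $T$ as in Lemma 6. Let $\mathcal R=\lceil\mu^{-B'}\rceil$ and $L=\mathcal R^2$, with $B'$ large. We use Lemma 6 with a large exponent $A'$.

Divide $\mathbb Z$ into blocks $[n_0,n_0+L)$, and take spatial averages over the common period $2NL$. Call a block *regular* if (i) holds with $C_*=1$ and (ii) holds up to time $T$.

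Since $\beta>2\alpha^2/9$, the energy density $\mathcal E_n=\frac12b_n^2+\int_0^{\rho_n}U$ is comparable to $b_n^2+\rho_n^2+\rho_n^4$. It satisfies
$$\dot{\mathcal E}_n=U(\rho_n)b_{n+1}-U(\rho_{n-1})b_n.\tag{25}$$

*Irregular blocks are rare.* Each component of $\nabla^iv_n(0)$ is a sum of independent, centred, bounded variables. The squares of their bounds add up to at most $C_i\mu_*^{4+2i}$. By Hoeffding's inequality, (i) fails with probability $O(\mu^\infty)$, and all moments of $v_n(0)$ are bounded.

Next, $\frac d{dt}|\rho_n|^3\le C(\mathcal E_n+\mathcal E_{n+1})$. Conservation of $\langle\mathcal E\rangle$ then gives $\mathbb E\langle\sup_{t\le T}|\rho|^3\rangle\le CT$. By Markov's inequality, the expected fraction of irregular blocks is at most $CLT/\mathcal R^3=CT/\mathcal R$.

*Irregular blocks carry little energy.* By Cauchy–Schwarz, their expected initial contribution to $\langle\mathcal E\rangle$ is at most $C(T/\mathcal R)^{1/2}$. They can gain energy only through the ends of regular blocks, where Lemma 6 bounds the flux in (25) by a constant. Up to time $T$, this adds at most $CT/L$ to their contribution.

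*Conclusion.* On regular blocks, Lemma 6 gives $|\nabla^iv_n(t)|\le C_i(K^i+\mu^{A'})$. Elsewhere we use $|\nabla^iv_n|^2\le C_i(\mathcal E_n+\dots+\mathcal E_{n+i})$. For any fixed $i$, choosing $A'$ and $B'$ large gives
$$\mathbb E\|\nabla^iv(t)\|_2^2\le C_i\big(K^{2i}+\mu^{2A'}+T/L+(T/\mathcal R)^{1/2}\big)\le C_iK^{2i}.$$
For $\kappa\ge\mu^{-\delta}K$ it follows that
$$8\mu_*^4\,\mathbb E\,\eta_\kappa(t)\le(2\kappa)^{-2i}\,\mathbb E\|\nabla^iv(t)\|_2^2\le C_i\mu^{2i\delta}.$$
Taking $i$ large and renaming $\delta$ proves the theorem. ∎

## 9 Conclusions

Low frequency packets persist in the thermodynamic limit, for all times in Toda and at least up to times $\varepsilon^{-1+\delta}$ in FPU. Their width is controlled by the larger of $M$ and the square root of the initial amplitude. This accounts for the scaling with $E$ for coherent phases and with $\varepsilon$ for random ones. It also gives the crossover $\varepsilon_c\asymp M^3/(\alpha^2N)$ and the exponent $d=1/4$.

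The results have the following limits.

- They are asymptotic in small $M$ and $\mu$, with constants that we have not computed. They do not test the exponents fitted in [6] for $M$ between 6% and 32%. The bound of [10] also covers wide packets at small total energy, which ours does not.
- Our crossover is defined by the width of the packet. We do not prove the staircase shape below it.
- In FPU we bound the tail by arbitrary powers of $\mu$, whereas [6] measures stickiness against the Toda level itself. Our times are lower bounds, and they remain shorter than the observed equipartition time $\varepsilon^{-9/4}$.
- For random phases, the all-time Toda bound retains a factor $(\log N)^{1/4}$ in $\mu$.
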